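# Higher-Order Embeddings and Bicanonical Maps of Varieties Isogenous to a Product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=(C_1\times\dots\times C_n)/G$ be a variety isogenous to a product of unmixed type. We prove that $mK_X$ is $(2m-4)$-very ample for every $m\ge2$, which is optimal for all $m$ and $n$. We then show that the bicanonical map of an unmixed threefold with $\chi(\mathcal O_X)\ne-1$ fails to be birational exactly when it fails on the general fibre of a natural fibration, and that this fibre can be chosen with $|\chi|=1$. The same holds in every dimension if at most two of the covers $C_i\to C_i/G$ have one of sixteen branching types. Examples in each dimension show that the case $|\chi(\mathcal O_X)|=1$ is a true exception.

## Introduction

A line bundle $L$ on a complex projective variety *separates* a finite subscheme $T$ if $H^0(L)\to H^0(L|_T)$ is onto. It is *$k$-very ample* if it separates all subschemes of length $k+1$. On a curve of genus at least $2$, the bundle $mK$ is $(2m-4)$-very ample for $m\ge 2$, and the bicanonical map $\Phi_2$ is birational except in genus $2$.

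For a minimal surface of general type with $K^2\ge10$, the only obstruction to the birationality of $\Phi_2$ is a genus-2 fibration [Bom73], [Rei88]. This is the *standard case*. Surfaces isogenous to a product [Cat00] with $K^2=8$ provide non-standard examples [Par03], [Pol06]. In higher dimension there are results for irregular varieties [BLNP12], [Lah12], and on the dimension of the bicanonical image of threefolds of large volume [JL25].

A *variety isogenous to a product* (VIP) is a quotient $X=(C_1\times\dots\times C_n)/G$ of a product of curves of genera $g_i\ge2$ by a free action of a finite group. It is *unmixed* if the action is diagonal. Alessandro, Frapporti and Gleißner [AFG25, Theorem C] proved that the 4-canonical map of a three-dimensional VIP with $p_g\geq5$ is birational. They asked whether $2K_X$ is base-point free and $3K_X$ is birational for regular unmixed threefolds. They also found threefolds with $\chi(\mathcal O_X)=-1$ and no genus-2 fibration whose bicanonical map is not birational.

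Our first result strengthens their theorem and answers both questions. For unmixed $X$, put
$$\nu_i:=\frac{2g_i-2}{\gcd\{|Gz| : z\in C_i\}}.$$
This positive integer depends only on the branching type of $C_i\to C_i/G$.

**Theorem A** (Theorem 2.2). *Let $X$ be an unmixed VIP of any dimension and let $m\ge2$. Then $mK_X$ separates every subscheme of length less than $(m-1)\max\{2,\min_i\nu_i\}$. In particular, $mK_X$ is $(2m-4)$-very ample. If $X$ is of mixed type, then $mK_X$ is $(m-2)$-very ample.*

The first bound is attained by every product of curves.

Among the maps with $m\geq 2$, only $\Phi_2$ can therefore fail to be birational, and most of this paper concerns that map. For $\emptyset\ne S\subset\{1,\dots,n\}$, the reduced fibres of $X\to(\prod_{i\notin S}C_i)/G$ are again VIPs. We call them *leaves* and denote the general one by $X_S$. In particular, $X$ itself is a leaf. An index $i$ is *exceptional* if $\nu_i=1$. This happens for sixteen branching types, and never when $|G|$ is odd.

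**Theorem B** (Theorems 4.6 and 4.9). *Let $X$ be an unmixed VIP of dimension $n$.*

1. *Assume that $n\le3$, or that at most two indices are exceptional. Then $\Phi_2$ is not birational if and only if some $X_S$ has $|\chi(\mathcal O_{X_S})|=1$ and non-birational bicanonical map.*
2. *Assume that at most one index is exceptional. Then every subscheme of length two not separated by $2K_X$ lies in a leaf $F$ with $|\chi(\mathcal O_F)|=1$. If there is no such leaf, $2K_X$ is very ample.*

Let $K_i$ be the kernel of the action on $C_i$. A threefold has a *minimal realization*, in which $K_i\cap K_j=1$ for $i\neq j$. Part (1) then gives the following analogue of the Bombieri–Reider theorem. It covers all but finitely many families of unmixed threefolds, see [FG16].

**Corollary C.** *Let $X=(C_1\times C_2\times C_3)/G$ be the minimal realization of an unmixed threefold with $\chi(\mathcal O_X)\le-2$. Then $\Phi_2$ is not birational if and only if some $g_i$ equals $2$, or one of the surfaces $(C_j\times C_l)/K_i$, with $\{i,j,l\}=\{1,2,3\}$, has $\chi=1$ and non-birational bicanonical map. If all $K_i$ are trivial, $\Phi_2$ is birational if and only if all $g_i\ge3$.*

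The condition on $\chi$ is needed in every dimension.

**Theorem D** (Theorem 5.1). *For every $n\geq2$ there is an unmixed VIP of dimension $n$ with $|\chi|=1$ whose bicanonical map is not birational, although that of every $X_S\ne X$ is.*

We do not settle Theorem B (1) when $n\ge4$ and three or more indices are exceptional, nor do we classify the non-standard examples with $|\chi|=1$.

We work on the product of the curves and twist by a general element of $\operatorname{Pic}^0$. This technique is due to Chen–Hacon [CH02] and Pareschi–Popa [PP03], and it was applied to bicanonical maps in [BLNP12], [Lah12]. The function $h$ of Section 2 is akin to the continuous rank of [BPS20]. Freeness of the action enters through Lemma 1.2, a geometric counterpart of the theorems of Farkas–Snider [FS76] and Moody [Moo89] on group rings of torsion-free groups.

Section 1 contains this lemma, and Section 2 proves Theorem A. Section 3 studies subsheaves of the Picard bundle. These are used in Section 4 to prove Theorem B. The examples are constructed in Section 5.

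## 1. Varieties Isogenous to a Product

Write $Z=C_1\times\dots\times C_n$ and $X=Z/G$, so that
$$|\chi(\mathcal O_X)|=\frac1{|G|}\prod_i(g_i-1).$$
The realization need not be minimal. Put $C_S=\prod_{i\in S}C_i$, and let $\hat\imath$ be the complement of $\{i\}$. We write $\omega_i$ for the canonical bundle of $C_i$ and for its pullbacks. If $X$ is unmixed, $\omega_i$ descends to a line bundle $L_i$ on $X$, and $K_X=\sum L_i$.

### 1.1. Leaves and Exceptional Indices

Let $X$ be unmixed. The leaves are the varieties $C_S/G_c$, where $G_c$ is the stabilizer of a point $c\in\prod_{i\notin S}C_i$. For general $c$ we get $X_S=C_S/\bigcap_{i\notin S}K_i$, and $K_X|_{X_S}=K_{X_S}$.

Passing to a subgroup of $G$ replaces $\nu_i$ by a multiple. Hence leaves inherit the hypotheses of Theorem B. We put
$$r_i:=\operatorname{lcm}\{|G_z|:z\in C_i\}=\frac{\nu_i|G|}{2g_i-2}.$$

**Remark 1.1.** If $C_i\to C_i/G$ has type $[g';n_1,\dots,n_s]$, Hurwitz's formula gives
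$$\nu_i=\operatorname{lcm}(n_1,\dots,n_s)\Big(2g'-2+\sum_j(1-1/n_j)\Big).$$
An elementary check shows that $\nu_i=1$ exactly for $[1;2]$, $[0;2^5]$, $[0;2,2,2,3]$, $[0;2,2,2,4]$, and for $g'=0$ with one of the triples
$$(2,3,7),\ (2,3,8),\ (2,3,9),\ (2,3,12),\ (2,4,5),\ (2,4,6),$$
$$(2,4,8),\ (2,5,5),\ (2,6,6),\ (3,3,4),\ (3,3,6),\ (4,4,4).$$
The proofs do not use this list.

### 1.2. A Divisibility Lemma

The product $Z$ embeds equivariantly in $A=\prod\operatorname{Pic}^1(C_i)$. Let $\hat A=\operatorname{Pic}^0(A)=\operatorname{Pic}^0(Z)$ and $k=\mathbb C(\hat A)$, and let $\mathcal P$ be a Poincaré bundle on $A\times\hat A$. By the seesaw principle, the diagonal action of $G$ preserves $\mathcal P$ up to line bundles from $\hat A$. So the lifts of the elements of $G$ to the generic fibre $\mathcal P_k$ form an extension
$$1\to k^*\to\widetilde G\to G\to1.$$

Consider a finite-dimensional vector space over $k$ or, if $X$ is unmixed, over $k(C_i)$. We call it *admissible* if it carries a semilinear action of $\widetilde G$ in which $k^*$ acts by scalar multiplication. For example, take a $G$-equivariant coherent sheaf twisted by $\mathcal P_k$. Its cohomology on $Z_k$, or on the generic fibre of $Z_k\to (C_i)_k$, is admissible. Invariant subspaces and quotients of admissible spaces are admissible. We freely identify dimensions over $k$ with dimensions at a general $P\in\hat A$.

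**Lemma 1.2.** *The dimension of an admissible space over $k$ is divisible by $|G|$. The dimension of an admissible space over $k(C_i)$ is divisible by $r_i$.*

*Proof.* We first show that $G$ acts freely on $A$. Let $\gamma\in G$ have prime order $p$. It has a fixed point on the product of any $p$ factors that it permutes cyclically. So it preserves some $C_i$ and acts freely on it. A $\gamma$-invariant line bundle on $C_i$ descends to $C_i/\langle\gamma\rangle$, and hence has degree divisible by $p$. Thus $\gamma$ has no fixed point on $\operatorname{Pic}^1(C_i)$.

Let $U$ be admissible over $k$. Then $k^*$ acts trivially on $\mathcal P_k\otimes U^\vee$, so $G$ acts on it. Choose a coherent subsheaf $\mathcal F_0$ of full rank in the constant sheaf $U^\vee$ on $\hat A$. Each $G$-translate of $\mathcal P\otimes\mathcal F_0$ has the same form, so their sum is an equivariant sheaf $\mathcal P\otimes\mathcal F$ on $A\times\hat A$. The action is free, so $|G|$ divides $\chi(\mathcal P\otimes\mathcal F)$. The derived direct image of $\mathcal P$ on $\hat A$ is a shifted skyscraper sheaf of length one. Therefore
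$$\chi(\mathcal P\otimes\mathcal F)=\pm\operatorname{rk}\mathcal F=\pm\dim U.$$

Let $U$ be admissible over $k(C_i)$, and let $z\in C_i$. Choose a $\widetilde G_z$-stable lattice in $U$ over the local ring of $(C_i)_k$ at $z$. Its fibre at $z$ is admissible over $k$ for the group $G_z$. By the first part, $|G_z|$ divides $\dim U$. ∎

## 2. Pluricanonical Systems of a VIP

Let $T\subset X$ have length $\ell\geq1$, with preimage $\widetilde T\subset Z$. For $M=M_1\boxtimes\dots\boxtimes M_n$, let $W(M)$ be the image of $H^0(Z,M)\to H^0(\widetilde T,M)$. For $b\in\mathbb Z^n$ with $b_i\ge g_i-1$, put
$$h(b):=\frac{\dim W(M)}{|G|},\qquad M\text{ general of multidegree }b.$$
This function is nondecreasing in each variable. If all $b_i\ge g_i$, a general $M$ has a section vanishing nowhere on $\widetilde T$.

Put $\kappa=(2g_i-2)_i$. Call $b$ *canonical* if $b_i=a_i\kappa_i$ with integers $a_i\ge1$, which in the mixed case must all be equal. By Lemma 1.2,
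$$h(b)\text{ is a positive integer for canonical }b.\tag{2.1}$$

Let $\mathcal O_i$ be the ring of rational functions on $C_i$ that are regular along the image of $\widetilde T$. Suppose that all $b_j\ge g_j$. We call $i$ *active* at $b$ if $W(M)$ is not an $\mathcal O_i$-module for general $M$.

**Lemma 2.1.**

1. *If $h(b)<\ell$, some index is active at $b$.*
2. *An index active at $b$ is active at every $b'$ with $g_j\le b'_j\le b_j$ for all $j$.*
3. *If $i$ is active at $b$, there is an integer $q\ge1$ such that*
$$h(b)-h(b-te_i)\ge tq/|G|\qquad\text{for }0\le t\le b_i-g_i+1.$$
*If $X$ is unmixed and $b$ is canonical, we may take $q$ divisible by $r_i$.*

*Proof.* (1) Otherwise $W(M)$ is an $\mathcal O_{\widetilde T}$-submodule containing a generator.

(2) If $b_j>g_j$, then $H^0(M_j)$ is the sum of the spaces $H^0(M_j(-p))$ for general $p\in C_j$. So an index inactive at $b-e_j$ is inactive at $b$.

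(3) Write $M=M_i\boxtimes M'$ with $M'$ general. Let $\mathcal A\subset H^0(M')\otimes\mathcal O_{C_i}$ be the subsheaf of sections vanishing on $\widetilde T$. For general $M_i$ of degree $d\ge g_i-1$, the dimension of $W(M)$ is the colength of $\mathcal A$ minus
$$c(d):=h^1(\mathcal A\otimes M_i)=h^0(\mathcal A^\vee\otimes\omega_i\otimes M_i^{-1}).$$
The index $i$ is active at $b$ exactly when $c(b_i)>0$.

Let $q(d)$ be the rank of the subsheaf generated by the global sections of $\mathcal A^\vee\otimes\omega_i\otimes M_i^{-1}$. Twisting $M_i$ by a general point gives
$$c(d)-c(d+1)=q(d)\ge q(d+1).$$
This proves the inequality with $q=q(b_i)$. For the last assertion, the annihilator of those sections is an admissible subspace of codimension $q$ in the generic stalk of $\mathcal A\otimes M_i$. Apply Lemma 1.2. ∎

**Theorem 2.2.** *Let $m\ge2$, and suppose that $mK_X$ does not separate $T$. Then $\ell\ge m$. If $X$ is unmixed, then $\ell\ge(m-1)\max\{2,\min_i\nu_i\}$.*

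*Proof.* We may assume that $T$ is minimal. A nonzero functional on $H^0(T,mK_X)$ that kills the global sections then kills no nonzero submodule. Composing it with the trace gives a functional $\lambda$ on $H^0(\widetilde T,\omega_Z^m)$ with the same two properties. So $(s,t)\mapsto\lambda(st)$ is a perfect pairing under which $W(\omega_Z\otimes P)$ and $W(\omega_Z^{m-1}\otimes P^{-1})$ are orthogonal. Hence
$$h(\kappa)+h((m-1)\kappa)\le\ell.\tag{2.2}$$

By Lemma 2.1, some index $i$ is active at $(m-1)\kappa$, and the positive integers $h(\kappa),\dots,h((m-1)\kappa)$ increase strictly. So (2.2) gives $\ell\ge m$.

Now let $X$ be unmixed. Lemma 2.1 (3) with the largest $t$ gives $h(a\kappa)\ge(2a-1)\nu_i/2$ for $1\le a\le m-1$. So $\ell\ge(m-1)\nu_i$ by (2.2). It remains to prove $\ell\ge2m-2$.

Suppose that two indices are active at $(m-1)\kappa$. Lowering these two coordinates in turn gives $h(a\kappa)\ge h((a-1)\kappa)+2$ for $2\le a\le m-1$. Then (2.2) yields $\ell\ge1+(2m-3)$.

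Suppose that only $i$ is active, and take $M$ general of multidegree $(m-1)\kappa$. The annihilator of $W(M)$ is a nonzero module over all $\mathcal O_j$ with $j\ne i$. It therefore contains a nonzero functional killed by the maximal ideal of some $c\in C_{\hat\imath}$. This means that $M_i$ does not separate the divisor $D=\widetilde T\cap(C_i\times\{c\})$. There are only finitely many such divisors and $M_i$ is general, so
$$\deg D>(2m-3)(g_i-1).$$
On the other hand, $G_c$ acts freely on $C_i$, so $\deg D\le\ell|G_c|\le\ell(g_i-1)$. Thus $\ell\ge2m-2$. ∎

**Remark 2.3.** If $G$ is trivial, then $\nu_i=2g_i-2$, and $mK_X$ does not separate a divisor of $|\omega_i^{m-1}|$ placed on $C_i\times\{c\}$. So the bound is attained.

## 3. Subsheaves of the Picard Bundle

Let $C$ be a curve of genus $g\ge2$. Let $\Pi=\operatorname{Pic}^0(C)$, with principal polarization $\theta$, and put $\Pi^\circ=\Pi\setminus\{0\}$. Normalize the Poincaré bundle at a point of $C$, so that its restrictions $\mathcal P_p$ to $\{p\}\times\Pi$ are algebraically trivial.

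Let $\mathcal U$ be the Picard bundle on $\Pi^\circ$ with fibres $H^0(\omega_C\otimes P)$, and let $\mathcal U^-=(-1)^*\mathcal U$. For a coherent sheaf $\mathcal G$ on $\Pi^\circ$, put $\alpha(\mathcal G)=-c_1(\mathcal G)\in\operatorname{NS}(\Pi)$. Then $\alpha(\mathcal U)=\theta$ by [ACGH85, VII.4]. We write $\alpha\le\beta$ if $\beta-\alpha$ is nef, and recall that effective classes on $\Pi$ are nef. A *base point* of $\mathcal G\subset\mathcal U$ is a point $p\in C$ at which the evaluation $\mathcal G\to\mathcal P_p$ is zero.

**Lemma 3.1.**

1. *If $\alpha\in\operatorname{NS}(\Pi)$ and $2\theta-\alpha$ are ample, then $\alpha=\theta$.*
2. *If $0\ne\mathcal G\subset\mathcal U^{\oplus N}$, then $\alpha(\mathcal G)$ is ample.*
3. *If $\mathcal G\subset\mathcal U$ has rank less than $g-1$ and $\alpha(\mathcal G)=\theta$, then $\mathcal G$ has a base point.*

*Proof.* (1) The symmetric endomorphism attached to $\alpha-\theta$ is diagonalizable, with eigenvalues in $(-1,1)$. Its characteristic polynomial has integer coefficients, so all eigenvalues vanish.

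(2) The kernel $\mathcal G'$ of a nonzero evaluation $\mathcal G\to\mathcal P_p$ satisfies $\alpha(\mathcal G')\le\alpha(\mathcal G)$. So we may assume that $\mathcal G$ has rank one. Then $\mathcal G^\vee\otimes\mathcal P_p$ is effective for general $p$. If these bundles were not ample, they would all be trivial on one and the same nonzero abelian subvariety. This is impossible, because the bundles $\mathcal P_p\otimes\mathcal P_{p'}^{-1}$ generate $\operatorname{Pic}^0(\Pi)$.

(3) We show by induction on the rank that the fixed divisor of $\mathcal G$ on $C$ has degree $g-1-\operatorname{rk}\mathcal G$.

In rank one, $\mathcal G$ defines a divisor in $C\times\Pi$ of degree $2g-2$ over $\Pi$. On a general $\{p\}\times\Pi$ it cuts out the unique member of $|\mathcal G^\vee\otimes\mathcal P_p|$. These members are the translates of a theta divisor along an Abel–Jacobi curve, so they sweep out a divisor of degree $\theta\cdot C=g$ over $\Pi$. The remainder is $D\times\Pi$ with $\deg D=g-2$.

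In higher rank, let $\mathcal G'=\ker(\mathcal G\to\mathcal P_p)$ with $p$ general. By (1) and (2), $\alpha(\mathcal G')=\theta$. So $\mathcal G/\mathcal G'=\mathcal P_p$ in codimension one. Suppose that $\mathcal G'$ vanishes at $p'$ to higher order than $\mathcal G$ does. The leading coefficient at $p'$ then gives a nonzero map $\mathcal P_p\to\mathcal P_{p'}$, so $p'=p$. As $p$ is general, $\mathcal G'$ vanishes there to order exactly one. Thus the two fixed divisors differ by $p$. ∎

**Lemma 3.2.** *The left and right kernels $\mathcal R,\mathcal R'$ of a pairing $\mathcal U^{\oplus N}\otimes(\mathcal U^-)^{\oplus N}\to\mathcal O_{\Pi^\circ}$ satisfy*
$$\alpha(\mathcal R)+\alpha(\mathcal R')\le2N\theta.$$
*If $N=1$ and the pairing is nonzero, then $\mathcal R$ has a base point.*

*Proof.* The induced pairing of the two quotients has nonzero determinant, which gives the inequality. Let $N=1$. If $\mathcal R=0$, every point is a base point. Otherwise both kernels are nonzero, so $\alpha(\mathcal R)=\theta$ by Lemma 3.1 (1) and (2). Apply Lemma 3.1 (3). ∎

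**Remark 3.3.** As $P$ runs over a dense open subset of $\Pi^\circ$, the products $H^0(\omega_C\otimes P)\cdot H^0(\omega_C\otimes P^{-1})$ span $H^0(\omega_C^2)$. Indeed, the corresponding pairs of divisors form a variety of dimension $3g-4$, which maps with finite fibres to $|\omega_C^2|$. The same statement follows for products of curves.

## 4. The Bicanonical Map of an Unmixed VIP

In this section $X$ is unmixed and $P=P_1\boxtimes\dots\boxtimes P_n\in\hat A$ is general. Put
$$H_i=H^0(\omega_i\otimes P_i),\qquad H_S=\bigotimes_{i\in S}H_i,\qquad H=H^0(Z,\omega_Z\otimes P).$$
A superscript $-$ indicates that $P$ is replaced by $P^{-1}$.

### 4.1. An Equivalence Relation

For $x\in Z$, let $N_x\subset H$ consist of the sections vanishing on $Gx$. By (2.1) it has codimension $|G|$. Two consequences will be used: $N_x\ne0$ if $|\chi(\mathcal O_X)|\ge2$, and $\omega_Z^2$ separates every orbit. For the latter, multiply by a section in $H^-$ that vanishes nowhere on the orbit.

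Write $x\sim y$ if $N_x=N_y$ for general $P$. Equivalently, evaluation on $Gx\cup Gy$ has rank at most $|G|$ whenever all $P_i$ are nontrivial. So $\sim$ has closed graph. Its classes $[x]$ are $G$-invariant, and we also view them in $X$. By equivariance, $y\sim x$ as soon as $N_x$ vanishes at $y$ for general $P$.

Let $I(x)$ be the set of indices $i$ with $C_i\times\{x_{\hat\imath}\}\subset[x]$. This condition is closed in $x$, and it is equivalent to $N_x$ having the form $H_i\otimes U_0$. Write $I=I(x)$, and let $J=J(x)$ be its complement. Then
$$N_x=H_I\otimes N'_x,\qquad N'_x\subsetneq H_J.\tag{4.1}$$

**Lemma 4.1.** *Let $C$ be a curve, $0\ne B\subset\mathbb C(C)$ a finite-dimensional subspace, and $U$ a finite-dimensional vector space. Let $\mathcal N\subset\mathbb C(C)\otimes U$ be a $\mathbb C(C)$-subspace of codimension $q$. Then every subspace $N\subset(B\otimes U)\cap\mathcal N$ has codimension at least $q\dim B$ in $B\otimes U$. If equality holds, then $\mathcal N=\mathbb C(C)\otimes U_0$ and $N=B\otimes U_0$ for some $U_0\subset U$.*

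*Proof.* Choose $u_1,\dots,u_q\in U$ forming a basis modulo $\mathcal N$. Then $\bigoplus Bu_j$ meets $\mathcal N$ trivially, which gives the inequality. Suppose that equality holds, and write $u\in U$ as $\sum f_ju_j$ modulo $\mathcal N$. Then $f_jB\subset B$, so each $f_j$ is constant. ∎

We apply this to spaces of sections by trivializing line bundles at the generic point.

**Corollary 4.2.** *Let $i\in J(x)$, and suppose that $N_x$ lies in a proper admissible subspace of $k(C_i)\otimes H_{\hat\imath}$. Then $\nu_i=1$, and this subspace has codimension $r_i=|G|/(2g_i-2)$.*

*Proof.* Its codimension $q$ is a positive multiple of $r_i$, and $q(g_i-1)<|G|$ by Lemma 4.1. ∎

**Lemma 4.3.** *Let $\sim$ be an equivalence relation with closed graph on a smooth projective variety $Y$. There is a smooth proper morphism with connected fibres, defined on a dense open subset of $Y$, such that a general class is a finite union of its fibres.*

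*Proof.* Let $d$ be the generic, hence minimal, value of $\dim_y[y]$. Consider a component of the graph that dominates the first factor. It has dimension at least $\dim Y+d$, and the general fibre of its second projection has dimension at most $d$. So it has dimension $\dim Y+d$ and dominates both factors. Thus all components of a general class have dimension $d$ and pass through general points.

These components form an irreducible family of cycles with one member through a general point. Their limits are connected, and each lies in a class. Suppose that a general member met the indeterminacy locus of the resulting map to the Chow variety. By Zariski's main theorem, infinitely many cycles of the family would pass through one of its points. Its class would then have dimension greater than $d$, a contradiction. Generic smoothness finishes the proof. ∎

### 4.2. Subschemes of Length Two

A *relation* is a pair $(T,\lambda)$ as follows: $T\subset X$ has length two, and $\lambda\ne0$ is a functional on $H^0(\widetilde T,\omega_Z^2)$ that kills $H^0(Z,\omega_Z^2)$ and is an eigenvector for $G$. The bundle $2K_X$ fails to separate $T$ exactly when there is a relation with $\lambda$ invariant.

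Fix a relation and a point $x\in\widetilde T$. Since $\omega_Z^2$ separates orbits, $\lambda$ kills no nonzero submodule. So (2.2) holds and gives $h(\kappa)=1$. In other words, $N_x$ vanishes on all of $\widetilde T$.

For $u\in H^0(C_{\hat\imath},\omega^2)$, the functional $f\mapsto\lambda(f\otimes u)$ on local sections of $\omega_i^2$ kills the global ones. By Serre duality, there is a unique rational vector field $\xi_i(u)$ on $C_i$, regular off the image of $\widetilde T$, such that
$$\lambda(f\otimes u)=\sum\operatorname{Res}\big(f\,\xi_i(u)\big).$$
We call the relation *full* if $\xi_i\ne0$ for every $i$. This is automatic for $n=1$.

**Lemma 4.4.** *If $\xi_i=0$, then $T$ lies in the leaf $F=C_{\hat\imath}/G_{x_i}$, and the component of $\lambda$ over $x_i$ is a relation on $F$.*

*Proof.* For every $\varphi\in\mathcal O_i$, the functional $\varphi\lambda$ kills $H^0(Z,\omega_Z^2)$. Choose $\varphi$ so that $\varphi\lambda$ is nonzero and killed by the maximal ideal of $x_i$. We see that $\omega_Z^2$ does not separate $\widetilde T\cap(\{x_i\}\times C_{\hat\imath})$. This scheme is therefore not contained in $Gx$, so $T\subset F$. For the last assertion, take $\varphi$ equal to $1$ at $x_i$ and to $0$ on the rest of $Gx_i$. ∎

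**Lemma 4.5.** *If the relation is full and $|\chi(\mathcal O_X)|\ge2$, then $|J(x)|\ge2$ and every index in $J(x)$ is exceptional.*

*Proof.* Let $\mathcal N_i\subset k(C_i)\otimes H_{\hat\imath}$ be the left kernel of the form $(s,t)\mapsto\xi_i(st)$, where $t\in H^-_{\hat\imath}$. It is admissible, and it is proper by Remark 3.3.

For $s\in N_x$, the expression $\xi_i(st)$ is a rational section of $P_i$. It has no poles, since $s$ vanishes on $\widetilde T$, so it is zero. Hence
$$N_x\subset\mathcal N_i.\tag{4.2}$$
By Corollary 4.2, all indices in $J$ are exceptional.

In (4.1) we have $0\ne N_x'\ne H_J$, so $J\ne\emptyset$. If $J=\{j\}$, then $N_x$ spans $k(C_j)\otimes H_{\hat\jmath}$, contrary to (4.2). ∎

Induction on $n$ with Lemmas 4.4 and 4.5 proves Theorem B (2):

**Theorem 4.6.** *If at most one index is exceptional, then for every relation $(T,\lambda)$ the scheme $T$ lies in a leaf $F$ with $|\chi(\mathcal O_F)|=1$.* ∎

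### 4.3. Two Exceptional Indices

In Sections 4.3 and 4.4 we assume that $|\chi(\mathcal O_X)|\ge2$ and that $x$ is general. Then $I=I(x)$ does not depend on $x$, and $I\subset I(y)$ for all $y\in Z$.

**Proposition 4.7.** *If $|J|=2$, no full relation passes through $x$.*

*Proof.* Suppose there is one, and let $J=\{1,2\}$. The relation $\sim$ descends to $Y=C_1\times C_2$.

For general $z\in C_1$, choose $\tau\in H^0(C_I,\omega^2)$ with $\xi_1(\,\cdot\otimes\tau)(z)\ne0$. This functional defines a nonzero pairing of the Picard bundles of $C_2$. By (4.1), (4.2) and Remark 3.3, its left kernel contains the restriction of $N'_x$ to $\{z\}\times C_2$. Lemma 3.2 gives $w\in C_2$ with $(z,w)\in[x]$.

So the general class in $Y$ is a curve. By Lemma 4.3, its components are fibres of an equivariant fibration $Y\to B$. This is not a projection, because $1,2\in J$.

Let $V$ be the fibre of $Y\to B/G$ through $x_J$, and let $t>0$ be its degree over $C_1$. The sections vanishing on $V\times C_I$ form an admissible subspace of $k(C_1)\otimes H_{\hat 1}$. It contains $N_x\ne0$, so its codimension is $t\dim H_I$. Corollary 4.2 gives
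$$\omega_1\cdot V=u,\qquad u:=|G|/\dim H_I.$$
By symmetry, $K_Y\cdot V=2u$.

Now let $\sum m_j\Gamma_j$ be any fibre of $Y\to B/G$, and let $\Gamma'_j$ be the normalization of $\Gamma_j$. Each $\Gamma'_j$ has genus at least $2$, and $G$ acts freely on $(\bigsqcup\Gamma'_j)\times C_I$. Hence $\sum(g(\Gamma'_j)-1)$ is a positive multiple of $u$. It follows that
$$u\le\sum_j(g(\Gamma'_j)-1)\le\tfrac12\sum_j(K_Y\cdot\Gamma_j+\Gamma_j^2)\le\tfrac12K_Y\cdot V=u.$$
So each $\Gamma_j$ is smooth, with $m_j=1$ and $\Gamma_j^2=0$. By Zariski's lemma the $\Gamma_j$ are disjoint.

Thus $Y\to B/G$ is smooth, and $e(Y)=e(V)\,e(B/G)$ forces $g(B/G)\ge2$. By de Franchis' theorem the map factors through a projection, a contradiction. ∎

### 4.4. Threefolds with Three Exceptional Indices

Faltings [Fal93] proved that for a semistable bundle $\mathcal G$ on a curve there is a bundle $E\ne0$ with $H^0(\mathcal G\otimes E)=H^1(\mathcal G\otimes E)=0$. Taking direct sums and elementary modifications, and using the irreducibility of the stack of bundles of given rank and degree, we obtain:

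**(F)** *If $\mathcal G$ is semistable and $E$ is general of given slope and sufficiently divisible rank, then $H^0(\mathcal G\otimes E)=0$ or $H^1(\mathcal G\otimes E)=0$.*

**Proposition 4.8.** *If $n=3$ and $I=\emptyset$, no full relation with $\lambda$ invariant passes through $x$.*

*Proof.* Suppose there is one. Put $r=r_1=|G|/(2g_1-2)$, $a=g_2-1$ and $b=g_3-1$. Then
$$ab=2|\chi(\mathcal O_X)|\,r\ge4r.$$

**Claim 1.** *We have $\dim[x]\le1$.*

Otherwise, by Lemma 4.3, a component $V\subset X$ of $[x]$ is a smooth surface with trivial normal bundle. Its Chern classes are restricted from $X$, so $K_V^2=2c_2(V)=8\chi(\mathcal O_V)\ge8$.

Let $t$ be the degree of its preimage $\widetilde V$ over $C_1\times C_2$, and suppose that $t>0$. For general $z\in C_1$, the sections in $H_2\otimes H_3$ vanishing on $\widetilde V_z$ have codimension $r$, by Corollary 4.2. Lemma 4.1 on $C_2$ gives $a\min\{t,b\}\le r$. So $t<b$ and $at\le r$.

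If $at=r$, the same lemma shows that the $t$ points of $\widetilde V$ over $(z,w)$ do not depend on $w$. Then $2\in I$, which is false. Hence $L_1L_2\cdot V=2at/r<2$. By symmetry, $K_V^2=2\sum_{i<j}L_iL_j\cdot V\le6$, a contradiction. This proves Claim 1.

Fix a general $z\in C_1$, and use the notation of Section 3 for $C=C_3$. The value $\xi$ of $\xi_1$ at $z$ lies in $H^1(\omega_2^{-1})\otimes H^0(\omega_3^2)^\vee$. It defines an extension on $C_2\times\Pi^\circ$:
$$0\to\mathcal O\boxtimes(\mathcal U^-)^\vee\to\mathcal M\to\omega_2\boxtimes\mathcal U\to0.\tag{4.3}$$
Let $M$ be the restriction of $\mathcal M$ to $C_2\times\{P_3\}$. If $E$ is a bundle on $C_2$ with $H^0(E)=0$, then $H^0(M\otimes E)$ is the left kernel of the pairing
$$\big(H^0(\omega_2\otimes E)\otimes H_3\big)\times\big(H^0(\omega_2\otimes E^\vee)\otimes H_3^-\big)\to\mathbb C\tag{4.4}$$
given by $\xi$. In particular, $h^0(M\otimes P_2)=ab-r$ by (4.2) and Corollary 4.2.

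Let $M^+\subset M$ be the part of the Harder–Narasimhan filtration whose graded pieces have $\chi>0$. The bundle $M^\vee\otimes\omega_2$ is the restriction of $\mathcal M$ at $P_3^{-1}$. So the positive and negative parts of $M$ have equal rank, and $\operatorname{rk}M^+\le b$.

We can also form the extension over $k(C_1)$ and twist it by $P_1\boxtimes P_2$. Its class is invariant and $\operatorname{Hom}(\omega_2,\mathcal O)=0$, so it is $\widetilde G$-equivariant. Apply Lemma 1.2 to the cohomology of its invariant subsheaves. We find that $r$ divides the Euler characteristic of each Harder–Narasimhan term of $M$, and that of $\ker(M^+\to\omega_2\otimes H_3)$.

**Claim 2.** *We have $\chi(M^+)=ab-r$. Consequently $H^0(M^+\otimes P_2)=H^0(M\otimes P_2)$.*

The number $r'=ab-\chi(M^+)$ is a multiple of $r$, and $r'\ge r$ because $\chi(M^+)\le h^0(M\otimes P_2)$. Suppose that $r'\ge2r$. Take $E$ general of degree $0$ and sufficiently divisible rank $e$. By (F), the pairing (4.4) has rank $er'\ge e|G|/(g_1-1)$.

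Put $\mathcal E=P_1\boxtimes E\boxtimes P_3$, and let $N\subset H^0(\omega_Z\otimes\mathcal E)$ consist of the sections vanishing on $\widetilde T$. The restrictions to $\widetilde T$ of $H^0(\omega_Z\otimes\mathcal E)$ and $H^0(\omega_Z\otimes\mathcal E^\vee)$ have the same dimension, by generality, and are orthogonal under $\lambda$. So $\operatorname{codim}N\le e|G|$. As in (4.2), $N$ lies in the kernel of $\xi_1$. Equality therefore holds in Lemma 4.1, and $N=H_1\otimes U_0$.

Thus the restriction of $H^0(\omega_Z\otimes\mathcal E)$ to $C_1\times Gx_{\hat1}$ has rank at most $e|G|$. Specializing $E$ to $P_2^{\oplus e}$ gives $1\in I$, a contradiction. This proves Claim 2.

**Claim 3.** *The map $M^+\to\omega_2\otimes H_3$ is injective, and every Harder–Narasimhan piece of $M^+$ has $\chi/\operatorname{rk}\ge a/2$.*

Every nonzero quotient $Q$ of $\omega_2\otimes H_3$ has $\chi(Q)>0$ and $\chi(Q)\ge a\operatorname{rk}Q$.

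A nonzero kernel would lie in a trivial bundle, so it would have $\chi<0$, hence $\chi\le-r$. The cokernel would then have $\chi\le0$ and would vanish. This contradicts $\operatorname{rk}M^+\le b$.

Let $M^+/M'$ be the last piece, with Euler characteristic $c\ge r$ and rank $\rho$. The quotient $(\omega_2\otimes H_3)/M'$ gives $2c\ge c+r\ge a\rho$. This proves Claim 3.

Let $\mathcal K\subset\mathcal M$ be the saturated subsheaf that restricts to $M^+$ for general $P_3$. For $w\in C_2$, let $\mathcal K_w\subset\mathcal U$ be the image of $\mathcal K|_{\{w\}\times\Pi^\circ}$.

**Claim 4.** *We have $\alpha(\mathcal K_w)=\theta$ for general $w$.*

For a bundle $E$ on $C_2$, let $\mathcal R_E$ be the direct image of $\mathcal K\otimes E$ on $\Pi^\circ$. Take $E$ as in Claim 2. By (F) and saturation, $\mathcal R_E$ is also the direct image of $\mathcal M\otimes E$. So it is the left kernel of (4.4) in $\mathcal U^{\oplus ea}$, and the right kernel is $(-1)^*\mathcal R_{E^\vee}$. Lemma 3.2 gives
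$$\alpha(\mathcal R_E)+\alpha(\mathcal R_{E^\vee})\le2ea\,\theta.\tag{4.5}$$

Let $E'\subset E$ be a general subsheaf of colength $ea/2$, with quotient supported at general points $w_j$. Then $E'$ is general of slope $-a/2$. Claim 3 and (F) give $H^1(M^+\otimes E')=0$. So in the exact sequence
$$0\to\mathcal R_{E'}\to\mathcal R_E\to\bigoplus_j\mathcal K_{w_j}$$
the last map is generically onto. Hence
$$\alpha(\mathcal R_E)\ge\alpha(\mathcal R_{E'})+\tfrac{ea}2\,\alpha(\mathcal K_w).$$
Moreover $\operatorname{rk}\mathcal R_{E'}\ge e(ab/2-r)>0$, so $\alpha(\mathcal R_{E'})$ is ample by Lemma 3.1 (2). The same holds for $E^\vee$. By (4.5), $2\theta-\alpha(\mathcal K_w)$ is ample. Claim 4 follows from Lemma 3.1 (1) and (2).

Let $B_z$ be the set of all $(w,w')\in C_2\times C_3$ such that $w'$ is a base point of $\mathcal K_w$. By (4.2) and Claim 2, $N_x$ vanishes on $\{z\}\times B_z$. So this set lies in $[x]$, and it is finite by Claim 1.

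**Claim 5.** *We have $1\le|B_z|\le r$.*

If $\operatorname{rk}\mathcal K<b$, Claim 4 and Lemma 3.1 (3) would make $B_z$ infinite. So $\operatorname{rk}\mathcal K=b$, and $Q=(\omega_2\otimes H_3)/M^+$ is a torsion sheaf of length $r$. No $\mathcal K_w$ is zero, as $B_z$ is finite. So the points of $B_z$ over $w$ impose independent conditions on $H_3$, and there are at most $\dim Q|_w$ of them. Thus $|B_z|\le r$.

By Claim 4, the determinant of $\mathcal K\to\omega_2\boxtimes\mathcal U$ vanishes only along finitely many divisors $\{w\}\times\Pi^\circ$. The inverse map is a rational splitting of (4.3) with poles only along these divisors. It has a pole along one of them, because $\mathcal K$ is saturated and $Q\ne0$. Its leading coefficient there is a nonzero map $\mathcal U\to(\mathcal U^-)^\vee$. This map kills $\mathcal K_w$, since the splitting is regular on $\mathcal K$. By Lemma 3.2, $\mathcal K_w$ has a base point. This proves Claim 5.

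The construction of $B_z$ is algebraic in $z$ and equivariant. So the sets $\{z\}\times B_z$ sweep out a $G$-invariant curve in $[x]$, on which $\omega_1$ has positive degree at most $r(2g_1-2)=|G|$. Hence some component of $[x]\subset X$ is a curve of $L_1$-degree $1$. The same holds for $L_2$ and $L_3$.

By Lemma 4.3, all components $V$ of $[x]$ are numerically equivalent smooth curves with trivial normal bundle. Therefore
$$2g(V)-2=K_X\cdot V=3,$$
which is absurd. ∎

### 4.5. The Birationality Criterion

**Theorem 4.9.** *Assume that $n\le3$, or that at most two indices are exceptional. Then $\Phi_2$ is not birational if and only if some $X_S$ has $|\chi(\mathcal O_{X_S})|=1$ and non-birational bicanonical map.*

*Proof.* By Theorem 2.2, all bicanonical maps involved are finite morphisms. The condition is sufficient, because $|2K_X|$ restricts to a subsystem of $|2K_{X_S}|$.

For necessity we use induction on $n$. If $|\chi(\mathcal O_X)|=1$, take $X_S=X$. Otherwise, a relation with $\lambda$ invariant passes through a general point $x$. It is not full, by Lemma 4.5 and Propositions 4.7 and 4.8. So there is an index $i$ with $\xi_i=0$ for a dense set of points $x$.

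For general $x_i$, the relation on $X_{\hat\imath}$ given by Lemma 4.4 is invariant. Hence a dense set of points of $X_{\hat\imath}$ lies in subschemes of length two not separated by $2K_{X_{\hat\imath}}$. The bicanonical map of $X_{\hat\imath}$ is therefore not birational, and the induction hypothesis applies to it. ∎

In the minimal realization of a threefold, the proper $X_S$ are the curves $C_i$ and the surfaces $(C_j\times C_l)/K_i$. This gives Corollary C.

## 5. Examples and Open Cases

Let $C$ be the genus-3 curve $y^2=x^8+1$, with the commuting involutions
$$\iota(x,y)=(x,-y),\qquad f(x,y)=(-x,-y),\qquad\beta(x,y)=(-1/x,\,y/x^4).$$
Both $f$ and $\beta f$ act freely. The $\iota$-anti-invariant part of $H^0(\omega_C^2)$ is spanned by $\eta=dx^2/y$, and $f^*\eta=-\eta$, $\beta^*\eta=\eta$.

For $n\ge2$, let $s\in G=(\mathbb Z/2)^n$ act on $C^n$ by
$$\big(\beta^{s_n}f^{s_1},\ \iota^{s_1}f^{s_2},\ \dots,\ \iota^{s_{n-1}}f^{s_n}\big).$$
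If $j$ is the first index with $s_j=1$, then $s$ acts freely on the $j$-th factor. So $X=C^n/G$ is an unmixed VIP with $|\chi(\mathcal O_X)|=1$, and all $\nu_i$ equal $2$. For $n=2$ it is a surface with $p_g=q=1$ and $K^2=8$, of the kind classified in [Pol06].

**Theorem 5.1.** *The bicanonical map of $X$ is not birational. That of every $X_S\ne X$ is birational.*

*Proof.* The automorphism $\sigma=(\iota,1,\dots,1)$ induces a nontrivial involution of $X$. Let $t\in H^0(C^n,\omega^2)^G$ be $\sigma$-anti-invariant. Then the first tensor factor of $t$ is $\eta$.

For $j<n$, the basis vector $e_j\in G$ acts by $f$ on factor $j$ and by $\iota$ on factor $j+1$. Invariance under $e_1,\dots,e_{n-1}$ shows in turn that every factor of $t$ is $\eta$. But $e_n$ acts on $\eta^{\otimes n}$ by $-1$, so $t=0$. Hence $\Phi_2$ factors through $X/\sigma$.

The kernel $K_j$ is defined by $s_{j-1}=s_j=0$, with indices modulo $n$. So for a proper nonempty $S$, the group $\bigcap_{j\notin S}K_j$ has order at most $2^{|S|-1}$, and $|\chi(\mathcal O_{X_S})|\ge2$. Theorem 4.9, applied to $X_S$, gives the second assertion. ∎

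**Remark 5.2.** Three problems remain open here.

1. Does Theorem 4.9 hold for $n\ge4$ without any condition on the branching types? We know no counterexample.
2. Which VIPs with $|\chi|=1$ have non-birational bicanonical map?
3. Do the bound $2m-4$ and Theorem B extend to actions of mixed type?

## References

[ACGH85] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[AFG25] M. Alessandro, D. Frapporti, C. Gleißner, *Pluricanonical geometry of varieties isogenous to a product and abelian covers*, arXiv:2512.21294.

[BLNP12] M. A. Barja, M. Lahoz, J. C. Naranjo, G. Pareschi, *On the bicanonical map of irregular varieties*, J. Algebraic Geom. 21 (2012).

[Bom73] E. Bombieri, *Canonical models of surfaces of general type*, Publ. Math. IHÉS 42 (1973).

[BPS20] M. A. Barja, R. Pardini, L. Stoppino, *Linear systems on irregular varieties*, J. Inst. Math. Jussieu 19 (2020).

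[Cat00] F. Catanese, *Fibred surfaces, varieties isogenous to a product and related moduli spaces*, Amer. J. Math. 122 (2000).

[CH02] J. A. Chen, C. D. Hacon, *Linear series of irregular varieties*, in: Algebraic Geometry in East Asia (Kyoto, 2001), World Scientific, 2002.

[Fal93] G. Faltings, *Stable $G$-bundles and projective connections*, J. Algebraic Geom. 2 (1993).

[FG16] D. Frapporti, C. Gleißner, *On threefolds isogenous to a product of curves*, J. Algebra 465 (2016).

[FS76] D. R. Farkas, R. L. Snider, *$K_0$ and Noetherian group rings*, J. Algebra 42 (1976).

[JL25] C. Jiang, Z. Liu, *On bicanonical maps of threefolds of general type with large volumes*, arXiv:2512.18638.

[Lah12] M. Lahoz, *Generic vanishing index and the birationality of the bicanonical map of irregular varieties*, Math. Z. 272 (2012).

[Moo89] J. A. Moody, *Brauer induction for $G_0$ of certain infinite groups*, J. Algebra 122 (1989).

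[Par03] R. Pardini, *The classification of double planes of general type with $K^2=8$ and $p_g=0$*, J. Algebra 259 (2003).

[Pol06] F. Polizzi, *Surfaces of general type with $p_g=q=1$, $K^2=8$ and bicanonical map of degree 2*, Trans. Amer. Math. Soc. 358 (2006).

[PP03] G. Pareschi, M. Popa, *Regularity on abelian varieties I*, J. Amer. Math. Soc. 16 (2003).

[Rei88] I. Reider, *Vector bundles of rank 2 and linear systems on algebraic surfaces*, Ann. of Math. 127 (1988).
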